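# The Bismut–Chern character of an arbitrary 1|1-dimensional field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han showed that the 1|1-dimensional field theory of a vector bundle with connection reduces to the Bismut–Chern character on loop space. We extend this to every 1|1-dimensional Euclidean field theory in the sense of Stolz and Teichner. Each theory has a concordance-invariant index in K-theory, and its partition function is a Bismut–Chern form of the index up to an equivariantly exact form. We assume no reflection positivity, no energy cutoffs and no local triviality of the state spaces. As a consequence we determine the image of dimensional reduction exactly. We also prove a Clifford-linear version and an integrality theorem in dimension 2|1.

## 1. Introduction

Let $M$ be a connected smooth manifold, not necessarily compact. "Graded" means $\mathbb Z/2$-graded. We write $K(M)$ for representable K-theory; since $M$ is finite-dimensional, each class is represented by a graded bundle of finite rank. Forms on the free loop space $LM$ may have components in infinitely many degrees, and $\iota$ denotes contraction with the vector field of loop rotation.

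For a graded bundle $W$ with an even connection $\nabla$ of curvature $R$, put
$$\mathrm{Ch}(W,\nabla)=\operatorname{str}e^{-R},\qquad \mathrm{BCh}(W,\nabla)=\operatorname{str}u(1),$$
where $\nabla_{\partial_t}u=-(\mathrm{ev}_t^*R)u$ and $u(0)=1$. Bismut's form $\mathrm{BCh}$ is $(d+\iota)$-closed and restricts to $\mathrm{Ch}$ on constant loops [Bi]. We write $\mathrm{ch}_k$ for the degree $2k$ part of the class $\mathrm{ch}=[\mathrm{Ch}]$. Multiplying degree $2k$ by $(2\pi i)^{-k}$ gives the usual normalisation.

A *field theory* will mean a 1|1-dimensional Euclidean field theory of degree zero over $M$, as defined in [ST]. Evaluating a theory $E$ on super loops of length one gives a form $\mathcal Z_E$ on $LM$. Its restriction to $M$ is the *dimensional reduction* $\operatorname{red}E$.

### Previous results

Dumitrescu's super parallel transport [Du] gives a field theory $E_{W,\nabla}$; see also [St2]. Han's theorem [Han, Theorems 4.3, 4.6, 4.7], read with the conventions of [ST, §§1.3, 1.7], says that
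$$\mathcal Z_{E_{W,\nabla}}=\mathrm{BCh}(W,\nabla),\qquad \operatorname{red}E_{W,\nabla}=\mathrm{Ch}(W,\nabla).\tag{1}$$
The first identity is the supertrace of the transport in [Han, Theorem 4.3]. We do not include the additional factor of ordinary parallel transport in [Han, Theorem 4.6].

Equivariant, orbifold and twisted versions, for theories built from vector bundles, are due to Berwick-Evans–Han [BEH] and Stoffel [St1, St2]. Spaces of theories over a point that represent K-theory are constructed in [HST, U]. The strongest results I know for general theories over $M$ are due to Berwick-Evans.

* In [BE1], every theory of dimension 1|1 or 2|1 is given a class in cohomology with *complex* coefficients. That this class is the Chern character of an integral class is stated there as an expectation.
* In [BE2], an index in differential KO-theory is constructed for real theories that are reflection positive, have vector bundles as state spaces, and admit smooth energy cutoffs.
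* In [BE3], dimension 2|1 is treated under the analogous hypotheses. It is noted there that the general sheaves allowed in [ST] would need new tools from index theory.

### New results

**Theorem A.** *Every field theory $E$ over $M$ has an index $\operatorname{ind}E\in K(M)$ with the following properties.*

1. *It is natural in $M$ and invariant under concordance, and $\operatorname{ind}E_{W,\nabla}=[W^+]-[W^-]$.*
2. *There are a graded bundle with connection $(W,\nabla)$ representing $\operatorname{ind}E$ and a rotation-invariant form $\xi$ on $LM$ such that*
$$\mathcal Z_E=\mathrm{BCh}(W,\nabla)+(d+\iota)\xi,\qquad \xi|_M=0 .$$
*In particular $\operatorname{red}E=\mathrm{Ch}(W,\nabla)$ as differential forms.*

This constructs the surjective cocycle map conjectured in the Stolz–Teichner program on all 1|1-dimensional theories. It also proves that the Chern character square of [BE1, §1] commutes in this dimension. The exact term cannot be dropped, even in rank one (Example 7.4).

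**Corollary B.** *A closed even form on $M$ is the dimensional reduction of a field theory if and only if its class lies in $\mathrm{ch}\,K(M)$.*

The main step is an approximation theorem. Let $Z_t\in\Omega^*(M)$ be the value of $E$ on constant super loops of length $t$, so that $Z_1=\operatorname{red}E$.

**Theorem C.** *Let $M_0\subset M$ be open and relatively compact, and let $\Lambda>0$. There is a superconnection $\mathbb B$ on a finite-rank graded bundle over $M_0$, representing $(\operatorname{ind}E)|_{M_0}$, such that*
$$Z_t-\operatorname{str}e^{-t\mathbb B^2}=O(e^{-\Lambda t})\qquad(t\to\infty),$$
*locally uniformly with all derivatives along $M_0$.*

Section 8 gives the extensions to Clifford-linear data, including KO-theory (Theorem D), and to dimension 2|1 (Theorem E).

The idea is that an interval factors through a pair of elbows, which makes time evolution nuclear [ST2]. We use this factorisation in families to transfer the theory to a fixed Hilbert space. There, energy cutoffs exist automatically as Riesz projections.

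I do not prove that the index is injective on concordance classes, which is the remaining part of the Stolz–Teichner conjecture. I also do not treat the differential refinement considered in [BE2].

## 2. What a field theory provides

We use the following features of the definition in [ST, §§2, 4]. To a family of super points over $M$, parametrised by a supermanifold $S$, a theory assigns a sheaf of complete locally convex graded $\mathcal O_S$-modules. To a family of bordisms it assigns an even continuous module map. These assignments respect base change, isometries and gluing, and they carry disjoint unions to projective tensor products.

Give $\mathbb R^{1|1}$ the group law
$$(s,\eta)(t,\theta)=(s+t-\eta\theta,\ \eta+\theta).$$
Left translations are isometries and preserve $\mathcal D=\partial_\theta+\theta\partial_t$. Other conventions differ by a complex rescaling of $\theta$, which rescales forms degree by degree.

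Let $\Omega=\Omega^*(M;\mathbb C)$ with its Fréchet topology, and fix $\delta=1/10$. A dot denotes the derivative in $t$.

**Proposition 2.1.** *A field theory determines complete locally convex graded $\Omega$-modules $V$ (right) and $V^\vee$ (left), a jointly continuous even $\Omega$-bilinear pairing $\langle\, ,\rangle:V^\vee\times V\to\Omega$, and an even element $\mathsf R\in V\widehat\otimes_\Omega V^\vee$. It also determines continuous operators $T_t$ (even) and $G_t$ (odd) on $V$ for $t>0$. These satisfy:*

**(F1)** $T_t(v\omega)=(T_tv)\omega$ *and* $G_t(v\omega)=(G_tv)\omega+(-1)^{|v|}(T_tv)\,d\omega$.

**(F2)** *The maps $(w,v)\mapsto\langle w,T_\bullet v\rangle$ and $(w,v)\mapsto\langle w,G_\bullet v\rangle$ are jointly continuous into $C^\infty((0,\infty);\Omega)$.*

**(F3)** $T_sT_t=T_{s+t}$, $\ T_sG_t=G_sT_t=G_{s+t}$, *and* $G_sG_t=-\dot T_{s+t}$. *The last identity is understood after pairing with $V^\vee$.*

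**(F4)** *$T_\delta v$ and $Z_{t+\delta}$ are the respective values on $\mathsf R$ of the maps*
$$v'\otimes w\mapsto v'\langle w,v\rangle,\qquad v'\otimes w\mapsto(-1)^{|v'||w|}\langle w,T_tv'\rangle .$$

*Proof.* Let $X=\mathrm{Map}(\mathbb R^{0|1},M)=\Pi TM$, so that $C^\infty(X)=\Omega$. A point $x$ of $X$ defines a constant super path $\mathbb R^{1|1}\to\mathbb R^{0|1}\to M$. The super point at $t=0$, with its two coorientations, gives two $X$-families of objects. Let $V$ and $V^\vee$ be the global sections of the corresponding sheaves $\mathcal V$ and $\mathcal V^\vee$.

The interval of length $\delta/2$ can be read as a bordism with two incoming ends or with two outgoing ends. These elbows give the pairing and a section of $\mathcal V\otimes\mathcal V^\vee$. The pairing is jointly continuous because the tensor product is projective.

Locally the section lies in the completed tensor product of spaces of local sections. Choose a subordinate locally finite family of compactly supported functions with $\sum\chi_a^2=1$. Multiply both tensor factors by $\chi_a$, extend by zero, and sum. Each continuous seminorm sees only finitely many terms, so the sum defines $\mathsf R\in V\widehat\otimes_\Omega V^\vee$.

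For $g=(t,\theta)$, let $xg$ be the path $x$ precomposed with left translation by $g$. Then $\omega(xg)=(\omega+\theta\,d\omega)(x)$. The intervals of super length $g$ from $xg^{-1}$ to $x$ form a family over $\mathbb R^{1|1}_{>0}\times X$. Pull $v\in V$ back along $(g,x)\mapsto xg^{-1}$ and apply the map assigned to this family. Call the result $\rho(g)v$, and for fixed $t$ write
$$\rho(t,\theta)=T_t-\theta G_t.$$
All these operations are continuous, and pairing with the pullback of $w$ gives a function on $\mathbb R^{1|1}_{>0}\times X$. This proves (F2). The identity $\rho(g)(v\omega)=(\rho(g)v)(\omega-\theta\,d\omega)$ gives (F1).

Gluing intervals gives $\rho(g)\rho(h)=\rho(hg)$, that is,
$$(T_s-\eta G_s)(T_t-\theta G_t)=T_{s+t}+\eta\theta\,\dot T_{s+t}-(\eta+\theta)G_{s+t}.$$
Comparing coefficients gives (F3).

Gluing the two elbows along one end gives the interval of length $\delta$. Inserting an interval of length $t$ and gluing along both ends gives the circle of length $t+\delta$. This is (F4). ∎

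## 3. Passage to a Hilbert space

Put $\varepsilon=2\delta=1/5$, and let $\mathcal L^1(H)$ denote the trace-class operators on $H$.

**Definition.** A *Hilbert system* on $M$ consists of a separable graded Hilbert space $H$ and smooth families $T_t$ (even) and $B_t$ (odd) in $\Omega^*(M;\mathcal L^1(H))$, for $t>\varepsilon$. We require the operators $T_t$ and $G_t=T_td+B_t$ on $\Omega^*(M;H)$ to satisfy (F3).

Nothing is assumed about adjoints or about small $t$. In particular $T=B=0$ is allowed.

**Proposition 3.1.** *The data (F1)–(F4) give a Hilbert system $(\tilde T,\tilde B)$ with $\operatorname{str}\tilde T_t=Z_t$. It is unique up to smooth homotopy and addition of zero systems.*

*Proof.* We use Grothendieck's series expansion of projective tensors. The targets of the pairing and of the maps in (F2) are Fréchet spaces. Hence there are increasing sequences of continuous, grading-invariant seminorms $p_k$ on $V$ and $q_k$ on $V^\vee$ for which these three maps are continuous. Call such sequences *admissible*.

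An *expansion* of $\mathsf R$ is a series $\sum v_i\otimes w_i$ that converges to $\mathsf R$ in each seminorm $p_k\otimes q_k$, where $v_i,w_i$ are homogeneous of equal parity and
$$\sum_ip_k(v_i)^2<\infty,\qquad\sum_iq_k(w_i)^2<\infty\qquad\text{for all }k.$$

To construct one, choose finite tensors $\mathsf R_k$ with $(p_k\otimes q_k)(\mathsf R-\mathsf R_k)<2^{-k}$. Write $\mathsf R_{k+1}-\mathsf R_k$ as a finite sum $\sum v\otimes w$ with $\sum p_k(v)q_k(w)<2^{1-k}$. After rescaling the factors, both $\sum p_k(v)^2$ and $\sum q_k(w)^2$ are less than $2^{1-k}$. Concatenate $\mathsf R_1$ with these sums. Finally replace each term by its even part $v^+\otimes w^++v^-\otimes w^-$.

Let $H$ have an orthonormal basis $h_i$ with $|h_i|=|v_i|$. Define $a:V\to\Omega^*(M;H)$, and define $b$ on finite sums, by
$$a(v)=\sum_ih_i\langle w_i,v\rangle,\qquad b(h_j\omega)=v_j\omega .$$
For $t>\delta$ put $\tilde T_t=aT_{t-\delta}b$ and $\tilde G_t=aG_{t-\delta}b$. By (F1), $\tilde G_t=\tilde T_td+\tilde B_t$, where $\tilde T_t$ and $\tilde B_t$ have matrix entries
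$$\langle w_i,T_{t-\delta}v_j\rangle\quad\text{and}\quad\langle w_i,G_{t-\delta}v_j\rangle .$$
Each $C^r$-seminorm of such an entry, on a compact set of $(t,x)$, is at most $Cq_k(w_i)p_k(v_j)$ for some $C$ and $k$. Thus $\tilde T_t$ and $\tilde B_t$ are smooth Hilbert–Schmidt-valued forms. In particular $\tilde T_t$ and $\tilde G_t$ extend continuously from the dense subspace of finite sums to $\Omega^*(M;H)$.

Let $A$ stand for $T$ or $G$, and fix $i$ and $v$. By (F1) and admissibility, the balanced map
$$v'\otimes w\mapsto\big\langle w_i,\ A_{s-\delta}(v'\langle w,v\rangle)\big\rangle$$
is continuous for the seminorms $p_k\otimes q_k$. Evaluating it on the expansion and using (F4) gives
$$\tilde A_sa=aA_{s-\delta}T_\delta=aA_s .$$
Hence $\tilde A_s\tilde A'_t=aA_sA'_{t-\delta}b$ for $A,A'\in\{T,G\}$, and (F3) follows for the new operators.

For $t>\varepsilon$ we have $\tilde T_t=\tilde T_{t/2}^2$ and $\tilde B_t=\tilde T_{t/2}\tilde B_{t/2}$, so both are smooth in trace norm. By (F4),
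$$\operatorname{str}\tilde T_t=\sum_i(-1)^{|v_i|}\langle w_i,T_{t-\delta}v_i\rangle=Z_t .$$

For uniqueness, take two expansions for the same seminorms. Multiply all vectors of the first by $\cos u$ and all vectors of the second by $\sin u$. Their union is an expansion for every $u$, and this gives the required homotopy. If the seminorms differ, compare both with an expansion for the sums of the seminorms. ∎

From now on we drop the tildes. For any Hilbert system we write $Z_t=\operatorname{str}T_t$.

## 4. Dependence on the length

For field theories the next statement is contained in [BE1]. We need it for all Hilbert systems, so we derive it from (F3) alone.

**Lemma 4.1.** *For $t>4\varepsilon$, the form $Z_t$ is closed, and the class $t^{-k}[Z_t]_{2k}\in H^{2k}(M;\mathbb C)$ is independent of $t$.*

*Proof.* For an operator-valued form $Y$, write $dY$ for $[d,Y]$. The relation $G_sT_s=T_sG_s$ reads
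$$T_s\,(dT_s)=T_sB_s-B_sT_s.\tag{2}$$
Hence $dZ_{2s}=2\operatorname{str}(T_s\,dT_s)=0$. For an odd operator-valued form $Y$,
$$G_sYT_s+T_sYG_s=T_s\,d(YT_s)+B_sYT_s+T_sYB_s .$$
By (2) and cyclicity of the supertrace,
$$\operatorname{str}(G_sYT_s+T_sYG_s)=d\operatorname{str}(T_sYT_s).\tag{3}$$

Let $\mathsf N$ multiply $j$-forms by $j$, and write $Y^{\mathsf N}=[\mathsf N,Y]$. Take $s=t/4$ and
$$Y=G_{2s}-T_s\mathsf NG_s+G_s\mathsf NT_s .$$
The first-order terms cancel, leaving the odd form
$$Y=B_{2s}-T_sB_s^{\mathsf N}+T_s\,d(T_s^{\mathsf N})+B_sT_s^{\mathsf N}.$$
Applying (F3) to the first expression for $Y$ gives
$$G_sYT_s+T_sYG_s=-2\dot T_t+T_{t/2}\dot T_{t/2}^{\mathsf N}-\dot T_{t/2}T_{t/2}^{\mathsf N}.$$
Define $\phi(r)=\operatorname{str}(T_r^{\mathsf N}T_{t-r})$ for $\varepsilon<r<t-\varepsilon$. By (3), the form $-2\dot Z_t+\phi'(t/2)$ is exact.

The Leibniz rule and cyclicity give $\phi(r+r')=\phi(r)+\phi(r')$ on the triangle $r,r'>\varepsilon$, $r+r'<t-\varepsilon$. Differentiating, we find $\phi'(r)=\phi'(r+r')=\phi'(r')$ there. So $\phi'$ equals a single constant on $(\varepsilon,t-2\varepsilon)\cup(2\varepsilon,t-\varepsilon)$. This is the whole domain of $\phi$ because $t>4\varepsilon$. Additivity then gives $\phi(r)=r\phi'(t/2)$.

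Consequently $\mathsf NZ_t=2\phi(t/2)=t\phi'(t/2)$. Therefore $(\mathsf N-2t\partial_t)Z_t$ is exact, and integration over $2k$-cycles proves the lemma. ∎

## 5. Cutoffs and the index

A superscript $0$ denotes the component of form degree zero. For $c>0$, let $U_c\subset M$ be the open set where $T_1^0$ has no spectrum on the circle $|z|=e^{-c}$. Since $T_1^0$ is compact, the sets $U_c$ with $c>\Lambda$ cover $M$ for every $\Lambda$.

Forms of positive degree are nilpotent, so $z-T_1$ is invertible wherever $z-T_1^0$ is. On $U_c$ define the Riesz projection
$$P_c=1-\frac1{2\pi i}\oint_{|z|=e^{-c}}(z-T_1)^{-1}dz .$$
Then $H_c=\operatorname{im}P_c^0$ is a smooth graded bundle of finite rank. Put $\mathcal H_c=P_c\,\Omega^*(U_c;H)$. The form $P_cP_c^0+(1-P_c)(1-P_c^0)$ has degree-zero part $1$, so it is invertible. It carries $\Omega^*(U_c;H_c)$ isomorphically onto $\mathcal H_c$.

**Lemma 5.1.** *There is a superconnection $\mathbb A_c$ on $\mathcal H_c$ with the following properties.*

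1. *$T_t=e^{-t\mathbb A_c^2}$ on $\mathcal H_c$.*
2. *For $c<c'$, over $U_c\cap U_{c'}$, we have $\mathcal H_c\subset\mathcal H_{c'}$, and $\mathbb A_{c'}$ restricts to $\mathbb A_c$.*
3. *Let $D$ denote the degree-zero part of these superconnections. The eigenvalues of $D^2$ on $H_{c'}/H_c$ have real part greater than $c$.*
4. *$Z_t-\operatorname{str}e^{-t\mathbb A_c^2}=O(e^{-ct})$, locally uniformly on $U_c$ with all derivatives.*

*Proof.* The operators $T_t$ and $G_t$ commute with $T_1$, hence with $P_c$. On $\mathcal H_c$ the operator $T_1$ is invertible. So is every $T_t$, since $T_tT_{n-t}=T_1^n$ for large integers $n$.

Put $\mathbb A_c=T_t^{-1}G_t$. By (F3) this is independent of $t$. It satisfies the Leibniz rule because $G_t=T_td+B_t$. For $r>2\varepsilon$ we have $\dot T_r=-G_{r/2}^2=-\mathbb A_c^2T_r$ on $\mathcal H_c$. Thus $T_{r+t}=e^{-t\mathbb A_c^2}T_r$, and cancelling $T_r$ proves part 1.

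Part 2 follows from the definitions. Part 3 follows from $e^{-D^2}=T_1^0$.

For part 4, write $t=n+s$ with $n\in\mathbb N$ and $s\in[1,2]$. The difference in question is the supertrace of
$$T_t(1-P_c)=T_s\cdot\frac1{2\pi i}\oint_{|z|=e^{-c}}z^n(z-T_1)^{-1}dz .$$
This and its derivatives along $M$ are locally $O(e^{-cn})$ in trace norm. ∎

We now adapt the Atiyah–Jänich construction [At]. By part 3, the fibrewise kernel of $D$ does not depend on $c$. Choose a Hilbert bundle $L^+$, of finite or infinite rank, and a smooth bundle map
$$\kappa^+:M\times H^+\to L^+$$
that is injective on $H^+\cap\ker D$. The identity map is one such choice. Over $U_c$ define the Hilbert bundle
$$L^-=\operatorname{coker}\big((\kappa^+,-D):H_c^+\to L^+\oplus H_c^-\big).\tag{4}$$
For $c<c'$, the operator $D$ is invertible on $H_{c'}/H_c$. Hence the inclusion $H_c\subset H_{c'}$ induces an isomorphism of the cokernels. These isomorphisms satisfy the cocycle condition, so $L^-$ is defined over all of $M$.

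There are canonical maps $F:L^+\to L^-$ and $\nu_c:H_c^-\to L^-$, with $F\kappa^+=\nu_cD$ on $H_c^+$. The map $F$ is Fredholm because $H_c$ has finite rank. **The index of the Hilbert system is the families index of $F$ in $K(M)$.**

This does not depend on the choice. Given a second choice $(L_1^+,\kappa_1^+)$, consider $\kappa^+\oplus u\kappa_1^+$ for $0\le u\le1$. At $u=0$ this gives $F\oplus\mathrm{id}$. By homotopy invariance and symmetry, both choices give the same index as $\kappa^+\oplus\kappa_1^+$.

The construction uses only $T^0$ and $B^0$, and it commutes with pullback. Applied to a smooth homotopy of systems, it gives a Fredholm family over $M\times[0,1]$. Zero systems contribute nothing. By Proposition 3.1 we obtain a well-defined class $\operatorname{ind}E$.

**Proof of Theorem A(1).** For $f:M'\to M$, base change gives continuous maps from the modules of $E$ to those of $f^*E$, compatible with all the data. Choose admissible seminorms for $E$ that dominate the pullbacks of those for $f^*E$. An expansion for $E$ then pulls back to one for $f^*E$, and the Hilbert system pulls back with it. This proves naturality. Applying naturality to the slices of $M\times\mathbb R$ proves concordance invariance.

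For $E_{W,\nabla}$, the module $V=\Omega^*(M;W)$ is finitely generated and projective, so $\mathsf R$ has a finite expansion. Here $ba=T_\delta$ is invertible. Thus $\Omega^*(M;H)=aV\oplus\ker b$, and the system vanishes on $\ker b$. So $a^0$ identifies $W$ with $H_c$, locally for all large $c$. Taking $L^+=W^+$ and $\kappa^+=(T_\delta^{-1}b)^0|_{H^+}$ in (4) gives $L^-=W^-$. ∎

## 6. Approximation by one finite-rank superconnection

We prove Theorem C for an arbitrary Hilbert system. The bundles $H_c$ exist only locally and have different ranks, so we must assemble them into one bundle without creating new small eigenvalues.

**Step 1: the bundle.** Choose numbers $\Lambda<c_1<\dots<c_m$ and open sets $O_j$ covering $\overline{M_0}$, with $\overline{O_j}$ compact in $U_{c_j}$. We abbreviate the subscript $c_j$ to $j$.

The unit sphere bundles of the $H_j^+$ over the $\overline{O_j}$ have compact image in $H^+$. Hence some orthogonal projection $\kappa^+:H^+\to L^+$ onto a finite-dimensional subspace is injective on every fibre of every $H_j^+|_{O_j}$.

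From now on work over $M_0$. Formula (4) gives a finite-rank bundle $L^-$, and $W=L^+\oplus L^-$ represents the index. Take a partition of unity $(\psi_c)$ subordinate to $(U_c)_{c>c_m}$ and put
$$\kappa^-=\sum_c\psi_c\,\nu_cP_c^0:H^-\to L^-,\qquad \kappa=\kappa^+\oplus\kappa^- .$$
Then $\kappa^-=\nu_j$ on $H_j^-$. By (4), over $O_j$ the map $\kappa$ embeds $H_j$ in $W$, and $F$ induces an isomorphism
$$L^+/\kappa H_j^+\longrightarrow L^-/\kappa H_j^-.$$

**Step 2: the superconnection.** Over $O_j$, choose a complement $C_j^+$ of $\kappa H_j^+$ in $L^+$, and put $C_j^-=FC_j^+$. Then
$$\Omega^*(W)=\kappa\mathcal H_j\oplus\Omega^*(C_j),$$
because the natural map $\mathcal H_j\oplus\Omega^*(C_j)\to\Omega^*(W)$ is invertible in form degree zero. Fix $\lambda>\Lambda$ and an even connection $\nabla_j$ on $C_j$. Define
$$\mathbb B_j=\kappa\mathbb A_j\kappa^{-1}\ \oplus\ \left(\nabla_j+\begin{pmatrix}0&\lambda F^{-1}\\F&0\end{pmatrix}\right),\qquad \mathbb B=\sum_j\varphi_j\mathbb B_j,$$
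where $(\varphi_j)$ is a partition of unity subordinate to $(O_j)$.

Every $\mathbb B_j^0$ has the same component $L^+\to L^-$, namely $F$. Therefore
$$(\mathbb B^0)^2=\sum_j\varphi_j\Delta_j,\qquad \Delta_j=(\mathbb B_j^0)^2=D^2\oplus\lambda\ \text{ on }\ \kappa H_j\oplus C_j.\tag{5}$$

**Step 3: the spectrum.** Fix $x\in M_0$. Let $J=\{j:x\in\operatorname{supp}\varphi_j\}$ and $i=\min J$. Near $x$, each $\mathbb B_j$ with $j\in J$ restricts to $\kappa\mathbb A_i\kappa^{-1}$ on $\kappa\mathcal H_i$. Hence so does $\mathbb B$. Let $\overline{\mathbb B}$ be the induced superconnection on the quotient.

The subspaces $\kappa H_l$, $l\in J$, form a flag in $W_x$. Each $\Delta_j$ with $j\in J$ preserves this flag. For $l\le j$ this holds because $D$ preserves $H_l$. For $l>j$ it holds because $(\Delta_j-\lambda)W_x\subset\kappa H_j$.

Let $l<l'$ be consecutive in $J$. On $\kappa H_{l'}/\kappa H_l$, the operator $\Delta_j$ acts as $D^2$ if $j\ge l'$ and as $\lambda$ otherwise. On the top quotient every $\Delta_j$ acts as $\lambda$. By (5), $(\mathbb B^0)^2$ acts on each of these quotients as a convex combination of $D^2$ and $\lambda$. By Lemma 5.1(3), all eigenvalues of $(\overline{\mathbb B}{}^0)^2$ at $x$ have real part greater than $\Lambda$.

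Cauchy's formula, with a contour in $\{\operatorname{Re}z>\Lambda\}$, now gives $e^{-t\overline{\mathbb B}^2}=O(e^{-\Lambda t})$ near $x$, with all derivatives. Since the supertrace is additive on block-triangular operators,
$$\operatorname{str}e^{-t\mathbb B^2}=\operatorname{str}e^{-t\mathbb A_i^2}+O(e^{-\Lambda t})=Z_t+O(e^{-\Lambda t}).$$
The last step is Lemma 5.1(4). This proves Theorem C. ∎

**Theorem 6.1.** *For every Hilbert system and all $t\ge1$,*
$$t^{-k}[Z_t]_{2k}=\mathrm{ch}_k(\operatorname{ind}).$$

*Proof.* Let $\Sigma$ be a smooth $2k$-cycle, and apply Theorem C to a set $M_0$ containing it. By Lemma 4.1, $t^{-k}\int_\Sigma Z_t$ is constant. By Quillen's theorem [Q], the class of $\operatorname{str}e^{-t\mathbb B^2}$ does not depend on the superconnection. Hence
$$t^{-k}\int_\Sigma\operatorname{str}e^{-t\mathbb B^2}=\int_\Sigma\mathrm{ch}_k(W).$$
The difference of these two constants tends to zero as $t\to\infty$, so they are equal. ∎

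## 7. The loop space

We use forms on $LM$ in Chen's sense. Such a form assigns to each smooth family of loops $\gamma:Y\times S^1\to M$ a form $\omega_\gamma\in\Omega^*(Y)$, compatibly with pullback in $Y$. Put $\tilde\gamma(y,s,t)=\gamma(y,s+t)$. Then $(\iota\omega)_\gamma=(\iota_{\partial_s}\omega_{\tilde\gamma})|_{s=0}$.

Write $d_\iota=d+\iota$. Its square is the Lie derivative along rotation, so $d_\iota$-closed forms are invariant.

A family $\gamma$ gives a $\Pi TY$-family of super loops, defined on functions by $f\mapsto f_t+\theta\,df_t$, where $f_t=f(\gamma(\cdot,t))$. By definition, $(\mathcal Z_E)_\gamma$ is the value of $E$ on this family.

**Lemma 7.1** (cf. [Han; ST, §1.7]). $d_\iota\mathcal Z_E=0$.

*Proof.* Precomposing with the isometry given by $(0,\eta)$ changes the family to
$$f\mapsto(f_t+\eta\,df_t)+\theta(df_t+\eta\dot f_t).$$
This is also the base change of the family of $\tilde\gamma$ along the algebra map
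$$\Omega^*(Y\times\mathbb R)\to\Omega^*(Y)[\eta],\qquad\omega\mapsto\big(\omega+\eta(d+\iota_{\partial_s})\omega\big)\big|_{s=0}.$$
Compatibility with isometries and base change gives $\mathcal Z_E=\mathcal Z_E+\eta\,d_\iota\mathcal Z_E$. ∎

The next lemma is a form of the Jones–Petrack localisation theorem [JP].

**Lemma 7.2.** *If $d_\iota\omega=0$ and $\omega|_M=0$, then $\omega=d_\iota\xi$ for an invariant form $\xi$ with $\xi|_M=0$.*

*Proof.* Embed $M$ properly in $\mathbb R^N$, with tubular neighbourhood $\pi:O\to M$. Choose a smooth function $r>0$ on $\mathbb R^N$ with
$$r(y)<\max\{\operatorname{dist}(y,M),\operatorname{dist}(y,\mathbb R^N\setminus O)\}.$$
For a loop $\gamma$, let $\bar\gamma\in\mathbb R^N$ be its mean. Put $\mathcal E(\gamma)=\int|\dot\gamma|^2dt$ and $\mu(\gamma)=\mathcal E(\gamma)/r(\bar\gamma)^2$.

If $\mu(\gamma)<1$, then $\gamma$ lies in the ball of radius $r(\bar\gamma)$ about $\bar\gamma$. This ball meets $M$, so it lies in $O$. Thus
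$$h_u(\gamma)=\pi\circ\big((1-u)\bar\gamma+u\gamma\big)$$
is a rotation-equivariant homotopy on $\{\mu<1\}$. It is stationary on $M$, the map $h_1$ is the inclusion, and $h_0$ takes values in $M$. The homotopy formula gives $\omega=d_\iota\zeta$ on this set, where $\zeta=\int_0^1\iota_{\partial_u}h^*\omega\,du$ is invariant and $\zeta|_M=0$.

Let $\chi$ be a smooth function of $\mu$ equal to $1$ for $\mu\le1/3$ and to $0$ for $\mu\ge2/3$. Then $\omega'=\omega-d_\iota(\chi\zeta)$ is $d_\iota$-closed and vanishes where $\mu<1/3$.

The invariant one-form $\beta_\gamma(v)=\int\langle\dot\gamma,v\rangle dt$ satisfies $d_\iota\beta=\mathcal E+d\beta$. This is invertible where $\mathcal E>0$, by a geometric series that is finite on each family. Take
$$\xi=\chi\zeta+\beta\,(d_\iota\beta)^{-1}\omega'.\qquad∎$$

We also need a graded version of an observation of Simons and Sullivan [SS].

**Lemma 7.3.** *Let $x\in K(M)$, and let $\omega$ be a closed even form with $[\omega]=\mathrm{ch}(x)$. Then $\omega=\mathrm{Ch}(W,\nabla)$ for some $(W,\nabla)$ representing $x$.*

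*Proof.* Start with any representative of $x$ and any connection. The error is exact. Using the coordinates of an embedding, write it as a finite sum of terms $df_1\,dg_1\cdots df_k\,dg_k$ with $k\ge1$.

Let $W_i$ be the trivial bundle $\mathbb C^{1|1}$, with connection $d-f_i\,dg_i$ on the even line and $d$ on the odd line. Its K-class is zero and its Chern form is $df_i\,dg_i$. Adding $W_1\otimes\dots\otimes W_k$ for each term removes the error. ∎

**Proof of Theorem A(2) and Corollary B.** By Theorem 6.1, $[\operatorname{red}E]=\mathrm{ch}(\operatorname{ind}E)$. By Lemma 7.3, $\operatorname{red}E=\mathrm{Ch}(W,\nabla)$ for some $(W,\nabla)$ representing $\operatorname{ind}E$. By Lemma 7.1, the form $\mathcal Z_E-\mathrm{BCh}(W,\nabla)$ satisfies the hypotheses of Lemma 7.2. This proves Theorem A(2) and the "only if" part of Corollary B. The "if" part follows from Lemma 7.3 and Han's identity (1). ∎

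**Example 7.4 (the exact term is needed).** Let $M=\mathbb R^3$, and regard $\alpha=dx\,dy\,dz$ as an odd function on $\Pi TM$. On the trivial line, define transport along a super path $\gamma$ by
$$\mathcal Ds+\alpha(\mathcal D\gamma)s=0.$$
This equation is local and invariant under isometries, so it defines a field theory just as super parallel transport does. With $\alpha_t=\mathrm{ev}_t^*\alpha$ we have $\alpha(\mathcal D\gamma)=\alpha_t+\theta\,d_\iota\alpha_t$. Since $d\alpha=0$, solving the equation gives
$$\mathcal Z_E=\exp\Big(-\int_0^1\iota\alpha_t\,dt\Big).$$

Suppose this equals $\mathrm{BCh}(W,\nabla)$. Restricting to $M$ gives $\operatorname{str}R=0$. A nonconstant loop in the $x$-axis has trivial holonomy, so the degree-two part of $\mathrm{BCh}$ at that loop is $-\int\mathrm{ev}_t^*\operatorname{str}R\,dt=0$. But the degree-two part of $\mathcal Z_E$ takes the value $-\int\dot x^2dt\ne0$ on the pair $(\dot x\,\partial_y,\partial_z)$. So $\mathcal Z_E$ is not the Bismut–Chern form of any connection.

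## 8. Two extensions

### Clifford-linear data and KO-theory

Sections 3–6 also work with real coefficients, and they then give an index in $KO(M)$. The projections $P_c$ are real because their contours are invariant under conjugation.

Nonzero degree is encoded by a Clifford action on the state space; see [BE2]. We state the result directly for such data. Suppose we are given (F1)–(F4) over $\mathbb R$ or $\mathbb C$. Suppose also that $e_1,\dots,e_n$, with $n\ge1$, are continuous odd $\Omega$-linear operators on $V$ that supercommute with $T_t$ and $G_t$ and satisfy $e_ie_j+e_je_i=2\delta_{ij}$.

The *Clifford supertrace* $Z^{\mathrm{Cl}}$ is the value on $\mathsf R$ of
$$v\otimes w\mapsto(-1)^{(|v|+n)|w|}\langle w,e_1\cdots e_nT_{1-\delta}v\rangle .$$
Identify $KO^{-n}(M)$ with the kernel of $KO(M\times S^n)\to KO(M\times\{\infty\})$, and likewise for $K$.

**Theorem D.** *Such data determine a class $\operatorname{ind}_n$ in $KO^{-n}(M)$, respectively $K^{-n}(M)$, with*
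$$\int_{S^n}\mathrm{ch}(\operatorname{ind}_n)=(-1)^{n(n+1)/2}\,\pi^{n/2}\,[Z^{\mathrm{Cl}}].$$

*Proof.* In Proposition 3.1, choose the $p_k$ invariant under the Clifford monomials $e_I$. Replace $H$ by $\mathrm{Cl}_n\otimes H$, and replace $a$ and $b$ by the Clifford-linear maps
$$v\mapsto2^{-n}\sum_Ie_I\otimes a(e_I^{-1}v),\qquad e_I\otimes h\mapsto e_Ib(h).$$
Since $2^{-n}\sum e_IT_\delta e_I^{-1}=T_\delta$, that proof applies unchanged, including uniqueness. We obtain a Hilbert system that supercommutes with constant operators $e_i$. Each of the $2^n$ diagonal blocks contributes $2^{-n}Z^{\mathrm{Cl}}$ to $\operatorname{str}(e_1\cdots e_nT_1)$, so this supertrace equals $Z^{\mathrm{Cl}}$.

Now suspend, following Atiyah and Singer [AS]. Pull the system back to $M\times\mathbb R^n$ and put
$$\Theta=|u|^2+\sum_idu_i\,e_i,\qquad G_t'=G_t+T_t\sum_iu_ie_i .$$
The Clifford relations give $G_s'G_t'=-\dot T_{s+t}+T_{s+t}\Theta$. Also $[G_t',\Theta]=0$, because the two summands of $G_t'$ contribute $2T_t\sum u_i\,du_i$ and its negative. Hence
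$$\hat T_t=e^{-t\Theta}T_t,\qquad\hat G_t=e^{-t\Theta}G_t'$$
form a Hilbert system.

The coefficients of this system are Schwartz functions of $u$, so it extends smoothly by zero to $M\times S^n$. Its index vanishes on $M\times\{\infty\}$ and therefore defines $\operatorname{ind}_n$.

The term of $e^{-\Theta}$ of top degree in $du$ is
$$(-1)^{n(n+1)/2}e^{-|u|^2}du_1\cdots du_n\,e_1\cdots e_n.$$
Apply Theorem 6.1 at $t=1$ and integrate over $u$, with the factor $du_1\cdots du_n$ written on the left. ∎

### Integrality in dimension 2|1

Let $M$ be compact, and let $E$ be any 2|1-dimensional Euclidean field theory of degree zero over $M$, as in [ST]. Scale the odd coordinate so that the group law of $\mathbb R^{2|1}$ is
$$(z,\bar z,\eta)(z',\bar z',\theta)=(z+z',\ \bar z+\bar z'+2i\eta\theta,\ \eta+\theta).$$
For $\tau=\sigma+it$ in the upper half-plane, let $Z_\tau\in\Omega$ be the value of $E$ on the supertori $\mathbb R^{2|1}/(\mathbb Z+\tau\mathbb Z)$, mapped to $M$ through $\mathbb R^{0|1}$. Put $q=e^{2\pi i\tau}$.

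**Theorem E.** *The theory $E$ determines a Laurent series $\sum_m x_mq^m\in K(M)((q))$ such that, for $t\ge1$,*
$$t^{-k}[Z_\tau]_{2k}=\sum_m\mathrm{ch}_k(x_m)\,q^m .$$

Up to normalisation, the left side is the modular class constructed in [BE1]. So that class always has a K-integral $q$-expansion with at most a pole at the cusp. For $M$ a point this was announced in [ST, Theorem 1.15]. Over general $M$ it was known under the hypotheses of [BE3].

*Proof.* Repeat the proof of Proposition 2.1 with the periodic supercircle of length one in place of the super point, and supercylinders in place of intervals. We obtain (F1)–(F4) with $t$ replaced by $\tau$ modulo $\mathbb Z$, with $\delta$ replaced by $i\delta$, and with
$$G_\tau G_{\tau'}=2i\,\partial_{\bar\tau}T_{\tau+\tau'}=(i\partial_\sigma-\partial_t)T_{\tau+\tau'} .$$
The proof of Proposition 3.1 applies with this parameter. It transfers the operators to a Hilbert space, smoothly in trace norm for $t>\varepsilon$.

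For $m\in\mathbb Z$, define the Fourier modes
$$T_t^{(m)}=\int_0^1q^{-m}T_\tau\,d\sigma,\qquad G_t^{(m)}=\int_0^1q^{-m}G_\tau\,d\sigma .$$
The multiplicative relations in (F3) follow by translation invariance in $\sigma$. Since $q^{-m}$ is holomorphic and $\partial_\sigma$ integrates to zero, we also have $G_s^{(m)}G_t^{(m)}=-\dot T^{(m)}_{s+t}$. So each mode is a Hilbert system. Let $x_m$ be its index.

By compactness of $M$, we have $\|(T_1^{(m)})^0\|\le Ce^{2\pi m}$. For $m\ll0$ this is less than $e^{-1}$. Then $U_c=M$ and $H_c=0$ for $c=1$, so $x_m=0$.

Finally, Fourier inversion gives $Z_\tau=\sum_mq^m\operatorname{str}T_t^{(m)}$, with convergence in $\Omega$. Apply Theorem 6.1 to each term. ∎

## References

[At] M. Atiyah, *K-theory*, Benjamin, 1967, Appendix.

[AS] M. Atiyah, I. Singer, Index theory for skew-adjoint Fredholm operators, *Publ. Math. IHÉS* 37 (1969).

[BE1] D. Berwick-Evans, Chern characters for supersymmetric field theories, *Geom. Topol.* 27 (2023); arXiv:2010.03663.

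[BE2] D. Berwick-Evans, The families analytic index for 1|1-dimensional Euclidean field theories, arXiv:2303.09207.

[BE3] D. Berwick-Evans, How do field theories detect the torsion in topological modular forms?, arXiv:2303.09138.

[BEH] D. Berwick-Evans, F. Han, The equivariant Chern character as super holonomy on loop stacks, arXiv:1610.02362.

[Bi] J.-M. Bismut, Index theorem and equivariant cohomology on the loop space, *Comm. Math. Phys.* 98 (1985).

[Du] F. Dumitrescu, Superconnections and parallel transport, *Pacific J. Math.* 236 (2008); arXiv:0711.2766.

[Han] F. Han, Supersymmetric QFT, super loop spaces and Bismut–Chern character, arXiv:0711.3862.

[HST] H. Hohnhold, S. Stolz, P. Teichner, From minimal geodesics to supersymmetric field theories, *CRM Proc. Lecture Notes* 50 (2010).

[JP] J. Jones, S. Petrack, The fixed point theorem in equivariant cohomology, *Trans. Amer. Math. Soc.* 322 (1990).

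[Q] D. Quillen, Superconnections and the Chern character, *Topology* 24 (1985).

[SS] J. Simons, D. Sullivan, Structured vector bundles define differential K-theory, *Clay Math. Proc.* 11 (2010).

[St1] A. Stoffel, Dimensional reduction and the equivariant Chern character, arXiv:1703.00314.

[St2] A. Stoffel, Supersymmetric field theories from twisted vector bundles, arXiv:1801.03016.

[ST] S. Stolz, P. Teichner, Supersymmetric field theories and generalized cohomology, *Proc. Sympos. Pure Math.* 83 (2011); arXiv:1108.0189.

[ST2] S. Stolz, P. Teichner, Traces in monoidal categories, *Trans. Amer. Math. Soc.* 364 (2012).

[U] P. Ulrickson, Supersymmetric Euclidean field theories and K-theory, arXiv:1901.02110.
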